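\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newcommand{\tran}{\mathsf{T}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\dnorm}{\mathcal{N}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ssa}{\sigma^2_A}
\newcommand{\ssb}{\sigma^2_B}
\newcommand{\sse}{\sigma^2_E}
\newcommand{\ssah}{\hat\sigma^2_A}
\newcommand{\ssbh}{\hat\sigma^2_B}
\newcommand{\sseh}{\hat\sigma^2_E}
\newcommand{\bgls}{\hat\beta_{\mathrm{GLS}}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\vt}{\vartheta}
\newcommand{\tc}{\theta^\circ}
\newcommand{\top@}{}
\newcommand{\inp}{\stackrel{p}{\to}}
\newcommand{\ind}{\stackrel{d}{\to}}
\newcommand{\simiid}{\stackrel{\mathrm{iid}}{\sim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{model}{Model}
\newtheorem{algo}{Algorithm}

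\title{Efficient Inference in Linear Time for Crossed Random Effects\\ with Any Observation Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a regression with two crossed random effects, generalized least squares (GLS) is expensive and its sampling distribution is hard to analyze. The moment method of Gao and Owen has linear cost, but it is inefficient and its central limit theorem needs several conditions on the design. Later iterative methods are efficient, with linear cost proved for balanced or random observation patterns. We give an estimator for arbitrary patterns. For $N$ observations in $R$ rows and $C$ columns it takes $O(N\log(1/\delta))$ time and $O(R+C)$ space. For fixed $\delta$ its studentized error is asymptotically standard Gaussian, with variance within a factor $1+\delta$ of GLS. If $\delta\to0$, however slowly, it is asymptotically equivalent to GLS with known variance components. The only condition on the design is that the largest variance $h$ of a GLS fitted value tends to zero. The variance components need not even be identifiable. For non-Gaussian effects, $h\to0$ is also necessary for asymptotic normality of GLS itself. We prove a Berry--Esseen bound of order $h^{3/10}$ for GLS and show that this exponent is optimal.
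\end{abstract}

\noindent\textit{Keywords:} linear mixed models, crossed designs, generalized least squares, leverage.

\section{Introduction}\label{sec:intro}

Many large data sets are indexed by two factors at once, such as customers and products or students and teachers. Only a small and irregular subset of the pairs is observed, and the analyst does not get to choose it. A few products may have thousands of ratings while many have one, and the customers may fall into communities that hardly overlap. One would like a regression method whose cost and validity do not depend on such features. We study this question for the following model.

\begin{model}\label{mod:main}
For each observed pair $ij$,
\[
Y_{ij}=x_{ij}^\tran\beta+a_i+b_j+e_{ij},\qquad x_{ij}\in\real^p,
\]
where $a_i\simiid(0,\ssa)$, $b_j\simiid(0,\ssb)$ and $e_{ij}\simiid(0,\sse)$ are independent. Their three distributions are fixed, with positive variances and finite fourth moments.
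\end{model}

With $N$ observations in $R$ rows and $C$ columns, direct computation of the generalized least squares (GLS) estimate costs on the order of $N^{3/2}$ or more. \citet{GO20} set three goals for a substitute. In decreasing order of priority, these are $O(N)$ time with $O(R+C)$ space, trustworthy standard errors, and statistical efficiency. They give up the third goal by weighting for the correlation within rows or within columns, but not both. Their main theorem is a central limit theorem (CLT) for that estimator. It takes consistent variance components as input, assumes bounded predictors, and places five further conditions on the design.

Later work recovers efficiency for special observation patterns. \citet{GHO22} compute GLS by backfitting. They prove linear cost when cells are observed independently with nearly equal probabilities. \citet{PRZ20} analyze a collapsed Gibbs sampler for balanced designs, and \citet{GZ21} extend that analysis to mildly inhomogeneous random ones. \citet{PPZ24} and \citet{KS25} bound the cost of conjugate gradients through spectral properties of the design. Distribution theory has been developed mainly for complete layouts. \citet{LSW24} treat balanced data, and \citet{JWG24} allow unequal cell counts that all diverge.

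Here we pursue all three goals with no restriction on the pattern. Let $h$ be the largest variance of a GLS fitted value $x_{ij}^\tran\bgls$. Our main result, Theorem~\ref{thm:main}, assumes only that $h\to0$. For any fixed tolerance $\delta$ it provides $\hat\beta$ and a variance estimate $\hat\Sigma$ such that
\begin{enumerate}
\item[1)] the cost is $O(N\log(1/\delta))$ time and $O(R+C)$ space,
\item[2)] $\hat\Sigma^{-1/2}(\hat\beta-\beta)\ind\dnorm(0,I_p)$, and
\item[3)] $\hat\Sigma\preceq(1+\delta)\mathrm{Var}(\bgls)$ with probability tending to one.
\end{enumerate}
Letting $\delta\to0$ at any rate gives full efficiency. The condition on $h$ is the counterpart of the leverage condition of \citet{H73} for independent errors, and Theorem~\ref{thm:gls} shows that it plays the same necessary and sufficient role here.

The paper is organized as follows. Section~\ref{sec:notation} sets notation and determines when GLS is asymptotically normal. Section~\ref{sec:alg} describes the algorithm and its cost. Section~\ref{sec:theory} gives its asymptotic behavior. Section~\ref{sec:compare} compares the results with earlier ones, and Section~\ref{sec:conc} lists what remains open. All proofs are in the supplement that follows.

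Several of our tools are borrowed. The iteration is the variance reduced stochastic gradient method (SVRG) of \citet{JZ13}, with a particular start and a different output. One term of the variance estimate uses the sketch of \citet{CCF02} in the form given by \citet{TZ12}. Rounding a preliminary estimate to a grid is a device of Le Cam. Estimating variance components from subsets with simple dependence is in the spirit of \citet{J13}, and our subsets are sunflowers in the sense of \citet{ER60}.

Like \citet{GO20}, we keep $p$ fixed, condition on the design, and do not model informative missingness. Unlike them, we read the data in random order as well as in passes, and we exclude the boundary cases $\ssa=0$ and $\ssb=0$. Time counts arithmetic operations, random draws and memory accesses. Space counts working storage, with the data kept in a read-only array.

\section{Notation and asymptotic conditions}\label{sec:notation}

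Rows are labeled $1,\dots,R$ and columns $1,\dots,C$. Each contains at least one observation, and no pair $ij$ is observed twice. Together they form $n=R+C$ \emph{levels}, indexed by $v$. We view the observations $o=ij$ as the edges of a bipartite graph on the levels. Sums and maxima over $ij$ run over observed pairs only.

The matrix $X\in\real^{N\times p}$ has rows $x_{ij}^\tran$ and rank $p$, and $\eta=Y-X\beta$. Let $Z_A\in\{0,1\}^{N\times R}$ and $Z_B\in\{0,1\}^{N\times C}$ indicate the row and the column of each observation. For $\vt\in\real^3$ put
\[
V(\vt)=\vt_AZ_AZ_A^\tran+\vt_BZ_BZ_B^\tran+\vt_EI_N .
\]
Then $\mathrm{Var}(Y)=V=V(\theta)$ for $\theta=(\ssa,\ssb,\sse)$. If $\vt\le c\vt'$ coordinatewise, then $V(\vt)\preceq cV(\vt')$. We use this comparison freely. The GLS estimate with known $\theta$ and its variance are
\[
\bgls=\Sigma X^\tran V^{-1}Y\quad\text{and}\quad\Sigma=(X^\tran V^{-1}X)^{-1}.
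\]
For a $p\times p$ variance matrix, the power $1/2$ denotes the lower triangular Cholesky factor. We write $\|\cdot\|$ for the Euclidean norm and $\|y\|_A^2=y^\tran Ay$.

Let $G=(Z_A,-Z_B)$, with rows $g_o^\tran$, so that $(Gu)_{ij}=u_i-u_j$ for $u\in\real^n$. When $w^\tran\eta$ is expanded in the independent variables $a_i$, $b_j$ and $e_{ij}$, its largest absolute coefficient is
\[
\|w\|_*=\max\bigl(\|w\|_\infty,\|G^\tran w\|_\infty\bigr).
\]

For positive $\lambda=(\lambda_A,\lambda_B)$, define
\[
\Lambda=\mathrm{diag}(\lambda_AI_R,\lambda_BI_C),\qquad
\Omega=\Omega_\lambda=I_N+G\Lambda^{-1}G^\tran,\qquad
\lambda_0=\min(1,\lambda_A,\lambda_B).
\]
Then $V(\vt)=\vt_E\Omega_{\lambda(\vt)}$ for $\lambda(\vt)=(\vt_E/\vt_A,\vt_E/\vt_B)$. Given $\bsx\in\real^N$, let $u^*$ minimize $\|\bsx-Gu\|^2+\|u\|_\Lambda^2$ and let $w^*=\bsx-Gu^*$. The normal equations give
\begin{equation}\label{eq:ridge}
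G^\tran w^*=\Lambda u^*,\qquad w^*=\Omega^{-1}\bsx,\qquad
Q\equiv\bsx^\tran\Omega^{-1}\bsx=\|w^*\|^2+\|u^*\|_\Lambda^2 .
\end{equation}

Limits are taken along an arbitrary sequence of designs with $N\to\infty$. Our one condition is
\begin{equation}\label{eq:h}
h\equiv\max_{ij}x_{ij}^\tran\Sigma x_{ij}\to0 .
\end{equation}
It is invariant under linear reparametrization and allows unbounded predictors. For bounded predictors, the Gauss--Markov theorem shows that \eqref{eq:h} holds as soon as some linear unbiased estimator of $\beta$ has variance tending to zero.

With independent errors the weight on an observation is a multiple of its predictor, so small leverage immediately gives small weights. In a crossed design, $\Omega^{-1}$ can accumulate weight along long chains of rows and columns. The next lemma limits that accumulation in every graph.

\begin{lem}\label{lem:spread}
For every observation pattern and every $\bsx\in\real^N$,
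\[
\|u^*\|_\infty\le4\max\bigl(\|\bsx\|_\infty,\ \lambda_0^{-2/5}\|\bsx\|_\infty^{3/5}Q^{1/5}\bigr).
\]
Consequently $\|\Omega^{-1}\bsx\|_*\le K_\lambda\|\bsx\|_\infty^{3/5}Q^{1/5}$, where $K_\lambda$ is a continuous function of $\lambda$ alone.
\end{lem}
\begin{proof} See Section~\ref{pf:spread}. \end{proof}

\begin{thm}\label{thm:gls}
Under Model~\ref{mod:main}, let
\[
\Delta=\sup_{c\ne0}\,\sup_{z\in\real}\Bigl|\Pr\Bigl(\frac{c^\tran(\bgls-\beta)}{\sqrt{c^\tran\Sigma c}}\le z\Bigr)-\Phi(z)\Bigr| .
\]
\begin{enumerate}
\item[(a)] For every design, $\Delta\le Kh^{3/10}$, where $K$ depends only on the three distributions.
\item[(b)] There are distributions and a sequence of designs with $h\to0$ and $\liminf\Delta/h^{3/10}>0$.
\item[(c)] If none of the three distributions is Gaussian, then $\Sigma^{-1/2}(\bgls-\beta)\ind\dnorm(0,I_p)$ if and only if $h\to0$.
\end{enumerate}
\end{thm}
\begin{proof} See Section~\ref{pf:gls}. \end{proof}

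For independent errors the corresponding rate is $h^{1/2}$. Crossing thus slows the worst case approach to normality, while the condition for normality stays the same.

\section{A Randomized Algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} forms weights $W\in\real^{N\times p}$ close to the GLS weights and solves $W^\tran(Y-X\hat\beta)=0$. There is no room to store $W$, so the products that involve it are accumulated as its entries are generated. All random numbers drawn by the algorithm are independent of each other and of the data.

\begin{algo}\label{alg:main}
Given $\delta\in(0,1/2]$:
\begin{enumerate}
\item Compute an estimate $\hat\theta=(\ssah,\ssbh,\sseh)$ with positive entries.
\item Round $\lambda(\hat\theta)$ up to a point $\tilde\lambda$ of a randomly shifted grid.
\item For each column of $X$, run $k=\lceil\log_2(6p/\delta^4)\rceil$ epochs of \eqref{eq:iter} with $\lambda=\tilde\lambda$, using the same sampled observations for all columns. The outputs are the columns of $W$.
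\item Return $\hat\beta=(W^\tran X)^{-1}W^\tran Y$ and the matrix $\hat\Sigma$ in \eqref{eq:sandwich}.
\end{enumerate}
\end{algo}

\subsection{Step by step details}

\subsubsection{Step 1}\label{sec:step1}

Any consistent estimate will do, such as that of \citet{GO17} when its conditions hold. Some designs with $h\to0$ admit no consistent estimate. For instance, if every row has one observation, then $\ssa$ cannot be separated from $\sse$. The following construction works for every design.

We extract nine families of contrasts, using only the observation pattern. The first three consist of single observations. For the next three, take two observations $ij$ and $ij'$ from each row that has at least two, and regard $Y_{ij}-Y_{ij'}$ as an edge joining $j$ to $j'$ in a multigraph on the columns.
\begin{center}
\begin{tabular}{cll}
\toprule
$l$ & Family & $\phi_l(\vt)$\\
\midrule
1 & a maximal matching of observations & $\vt_A+\vt_B+\vt_E$\\
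2 & a largest column & $\vt_A+\vt_E$\\
3 & a largest row & $\vt_B+\vt_E$\\
4 & a maximal matching in the multigraph & $2\vt_B+2\vt_E$\\
5 & a largest star with distinct leaves in the multigraph & $\vt_B+2\vt_E$\\
6 & a largest set of parallel edges in the multigraph & $2\vt_E$\\
\bottomrule
\end{tabular}
\end{center}
In families 5 and 6, signs are chosen so that a shared column enters every difference the same way. Families 7, 8 and 9 are families 4, 5 and 6 with rows and columns exchanged.

Within family $l$, the error in each contrast is a common term plus an IID term of variance $\phi_l(\theta)$. Let $m_l$ be the size of the family. If $m_l>p+1$, regress its contrasts of $Y$ on an intercept and the same contrasts of $X$, and let $s_l^2$ be the residual mean square. With $q=\lceil N^{1/6}\rceil$, we take $\hat\theta$ to minimize
\begin{equation}\label{eq:J}
J(\vt)=\sum_{l:\,m_l>p+1}m_l^{1/4}\bigl(s_l^2-\phi_l(\vt)\bigr)^2
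+\sum_{F\in\{A,B,E\}}\bigl(\vt_F+\vt_F^{-1}\bigr)
\end{equation}
over $\{1/q,2/q,\dots,q\}^3$.

Each family and each multigraph has at most $n$ members. They are found by greedy matching, counting and bucket sorting. The search has $q^6=O(N)$ points. Thus Step~1 takes $O(Np^2)$ time and $O(np+p^2)$ space.

\subsubsection{Step 2}

Draw $\xi$ uniformly from $[0,1]$. Round each coordinate of $\lambda(\hat\theta)$ up to the nearest number of the form $\exp\{(m+\xi)\delta/4\}$ with integer $m$, and cap the result at $N$. This gives $\tilde\lambda$. Rounding limits the dependence of $W$ on $Y$.

\subsubsection{Step 3}\label{sec:step3}

Fix $\bsx\in\real^N$, and set $\gamma=1/32$, $T=\lceil64N/\lambda_0\rceil$ and $\tau=\gamma T/N$. An epoch starts from a pair $(u_0,w_0)\in\real^n\times\real^N$. For $t=0,\dots,T-1$ it draws an observation $o_t$ uniformly at random and computes
\begin{equation}\label{eq:iter}
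r_t=(\bsx-Gu_t-w_0)_{o_t},\qquad
u_{t+1}=u_t+\gamma\Bigl(r_tg_{o_t}+\frac{G^\tran w_0-\Lambda u_t}{N}\Bigr).
\end{equation}
With $1_o$ denoting the coordinate vector of observation $o$, the epoch yields
\begin{equation}\label{eq:out}
\bar u=\frac1T\sum_{t<T}u_t\quad\text{and}\quad w=w_0+\frac NT\sum_{t<T}r_t1_{o_t}.
\end{equation}
The first epoch starts from $(0,0)$, and each later one from $(\bar u,\bsx-G\bar u)$. The output is the last $w$.

The more obvious output $\bsx-G\bar u$ would be harder to control. Its error is small in Euclidean norm, but the variance of an estimate also involves row and column totals of the weights, and in large rows small errors add up. The totals of $w$ obey an exact identity, found by summing \eqref{eq:iter}:
\begin{equation}\label{eq:totals}
G^\tran w=\Lambda\bar u+(u_T-u_0)/\tau .
\end{equation}

\begin{thm}\label{thm:solver}
Suppose that $\max(\lambda_A,\lambda_B)\le N$. For every observation pattern and every $\bsx$, the output of $k$ epochs satisfies
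\[
\e\|w-\Omega^{-1}\bsx\|_\Omega^2\le6\cdot2^{-k}\,\|\Omega^{-1}\bsx\|_\Omega^2 .
\]
\end{thm}
\begin{proof} See Section~\ref{pf:solver}. \end{proof}

Each update takes constant time. To see this, let $\Gamma=I_n-\gamma\Lambda/N$, which is diagonal with at most two distinct entries, and write $u_t=\Lambda^{-1}G^\tran w_0+\Gamma^tz_t$. Then $z_{t+1}=z_t+\gamma r_t\Gamma^{-t-1}g_{o_t}$ differs from $z_t$ in two coordinates. An entry of $w_0$ is either zero or is recomputed from $u_0$ when needed, and one pass gives $G^\tran w_0$. We accumulate $G^\tran w$ from \eqref{eq:out} and then read $\bar u$ from \eqref{eq:totals}. An epoch therefore takes $O(N/\lambda_0)$ time and $O(n)$ space.

\subsubsection{Step 4}

The products $W^\tran X$, $W^\tran Y$, $Z_A^\tran W$ and $Z_B^\tran W$ are linear in $W$, so they can be accumulated during the last epoch. The product $W^\tran W$ cannot, because an observation may be drawn more than once. We estimate it by a sketch.

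Let $n'$ be the power of two in $[n,2n)$. Let $\Pi\in\real^{n'\times N}$ have a single entry $\pm1$ in each column, where the pairs (position, sign) are uniform and $4$-wise independent across columns. \citet{TZ12} show that the bitwise exclusive or of three independent random tables, evaluated at $i$, $j$ and $i+j$, is $4$-wise independent. This represents $\Pi$ in $O(n)$ space with constant time per column. Expanding second moments gives
\begin{equation}\label{eq:sketch}
\e\bigl((\Pi w)^\tran\Pi w'-w^\tran w'\bigr)^2\le2\|w\|^2\|w'\|^2/n .
\end{equation}
We accumulate $\Pi W$ too, and report
\begin{equation}\label{eq:sandwich}
\hat\Sigma=(W^\tran X)^{-1}\hat M(X^\tran W)^{-1},\qquad
\hat M=W^\tran\bigl(\ssah Z_AZ_A^\tran+\ssbh Z_BZ_B^\tran+\sseh\Pi^\tran\Pi\bigr)W .
\end{equation}
In total, Algorithm~\ref{alg:main} takes $O(np+p^2)$ space and
\begin{equation}\label{eq:cost}
O\Bigl(\frac{\ssah+\ssbh+\sseh}{\sseh}\,Np\,\bigl(p+\log(1/\delta)\bigr)\Bigr)
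\end{equation}
time, with absolute implied constants.

\section{Asymptotic behavior}\label{sec:theory}

Two things separate $\hat\beta$ from $\bgls$: the variance components are estimated, and the iteration is stopped early. We treat them in that order.

\subsection{Variance components}

The next theorem says that any part of $\theta$ that Step~1 fails to learn is irrelevant to weights with small $\|w\|_*$.

\begin{thm}\label{thm:vc}
Let $\hat\theta$ minimize \eqref{eq:J} as in Section~\ref{sec:step1}. For any sequence of designs, every subsequence has a further subsequence along which there are random vectors $\tc\in(0,\infty)^3$ and a constant $K$ such that
\begin{enumerate}
\item[(i)] $\hat\theta-\tc\inp0$, and $\log\tc=O_p(1)$ coordinatewise,
\item[(ii)] $\tc$ is a function of a nonrandom set of at most $K$ of the variables $a_i$, $b_j$, $e_{ij}$, and
\item[(iii)] $|w^\tran(V(\tc)-V)w'|\le K\|\tc-\theta\|\,\|w\|_*\|w'\|_*$ for all $w,w'\in\real^N$.
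\end{enumerate}
If the designs admit any consistent estimator of $\theta$ in the Gaussian case of Model~\ref{mod:main}, then $\hat\theta\inp\theta$.
\end{thm}
\begin{proof} See Section~\ref{pf:vc}. \end{proof}

Every consistent estimator satisfies (i)--(iii) with $\tc=\theta$. These three properties are all that we use below.

\subsection{Asymptotic normality and efficiency of $\hat\beta$}

At cost $O(N)$ the number of epochs is bounded, and the numerical error in $W$ need not vanish. A Gaussian limit then requires that this error not settle on a few rows, columns or observations.

\begin{thm}\label{thm:fixedk}
Fix $k$ and let $\lambda$ vary in a compact subset of $(0,\infty)^2$. If $\bsx^\tran\Omega^{-1}\bsx=1$ and $\|\bsx\|_\infty\to0$, then the output of $k$ epochs satisfies
\[
\|w\|_*\inp0\quad\text{and}\quad\|w-\Omega^{-1}\bsx\|_\Omega^2\le6\cdot2^{-k}+o_p(1).
\]
\end{thm}
\begin{proof} See Section~\ref{pf:fixedk}. \end{proof}

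We can now state the main result. Probabilities refer jointly to the data and the algorithm's random numbers.

\begin{thm}\label{thm:main}
Suppose that Model~\ref{mod:main} holds and $h\to0$. Run Algorithm~\ref{alg:main} with $\hat\theta$ from Section~\ref{sec:step1}, or with any consistent $\hat\theta$ of no greater cost.
\begin{enumerate}
\item[(a)] The algorithm takes $O_p(N\log(1/\delta))$ time and $O(R+C)$ space.
\item[(b)] If $\delta\in(0,1/2]$ is fixed, then
\[
\hat\Sigma^{-1/2}(\hat\beta-\beta)\ind\dnorm(0,I_p)\quad\text{and}\quad
\Pr\bigl(\hat\Sigma\preceq(1+\delta)\Sigma\bigr)\to1 .
\]
Also $c^\tran(\hat\beta-\beta)/(c^\tran\hat\Sigma c)^{1/2}\ind\dnorm(0,1)$ for every nonrandom sequence $c\ne0$.
\item[(c)] If $\delta\to0$ at any rate, then
\[
\Sigma^{-1/2}(\hat\beta-\bgls)\inp0\quad\text{and}\quad
\Sigma^{-1/2}\hat\Sigma(\Sigma^{-1/2})^\tran\inp I_p ,
\]
and the Gaussian limits in (b) continue to hold.
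\end{enumerate}
\end{thm}
\begin{proof} See Section~\ref{pf:main}. \end{proof}

The time in (a) is random only through the variance ratio in \eqref{eq:cost}. By (b), confidence intervals have asymptotically exact coverage for every $\delta$, so $\delta$ affects only their width. By (c), a budget of $N\omega_N$ operations gives full efficiency for any $\omega_N\to\infty$. For Gaussian data, $\Sigma$ is the Cram\'er--Rao bound.

\section{Comparisons to earlier methods}\label{sec:compare}

\subsection{Statistical efficiency and assumptions}

Let $\epsilon$ be the largest fraction of the data lying in one row or column. To start their algorithm, \citet[Section 5]{GO20} assume bounded predictors, $\epsilon\to0$, and $X^\tran X\succeq cNI_p$ for some $c>0$. Because $V\preceq(\ssa+\ssb+\sse)\epsilon NI_N$, these assumptions already give $h=O(\epsilon)$. Theorem~\ref{thm:main} then applies without the five additional conditions in their Theorem~5.4, and without their requirement that $R/N$ and $C/N$ stay bounded away from one.

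The gain in efficiency can be unbounded. Take an intercept only and a complete $m\times m$ layout. Add one new column that meets $m$ new rows, and one further row that meets $m$ further columns. Then $\epsilon$ and $h$ are $O(1/m)$. The row weighted estimator averages the row means with weights proportional to numbers between $1/(\ssa+\sse)$ and $1/\ssa$. It therefore gives nonvanishing weight to the effect of the added column, and it is inconsistent. By symmetry, so is the column weighted estimator. Algorithm~\ref{alg:main} has error $O_p(m^{-1/2})$ at the same order of cost.

\subsection{Computational cost}

The bounds for backfitting and conjugate gradients cited in Section~\ref{sec:intro} depend on the observation pattern, while \eqref{eq:cost} does not. Two general results in numerical linear algebra also apply to all patterns. The matrix $G^\tran G+\Lambda$ is diagonally dominant, so the method of \citet{ST14} solves the ridge equations in time $N$ times a power of $\log N$. Closer to our work, \citet{LL10} show that a step of randomized coordinate descent for a positive definite matrix $A$ multiplies the expected squared $A$-norm error by at most $1-\lambda_{\min}(A)/\mathrm{tr}(A)$. Taking $A=V$ gives a mean square bound like Theorem~\ref{thm:solver}, although we have not seen this noted for crossed models. That method stores $N$ numbers. Theorem~\ref{thm:solver} achieves the rate with $O(R+C)$ numbers, and the theorems of Sections~\ref{sec:notation} and~\ref{sec:theory} supply the inference that a solver bound alone does not.

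\section{Conclusion and Future Work}\label{sec:conc}

For two crossed random effects, linear time, $O(R+C)$ space, asymptotically exact coverage and any prescribed efficiency below one can be had together. The design need only satisfy the condition that GLS itself requires.

We have not obtained efficiency exactly one at cost exactly $O(N)$. Part (c) of Theorem~\ref{thm:main} needs a diverging factor, though an arbitrarily slow one, and we do not know whether it can be removed. We also do not know whether a bounded number of sequential passes can replace random access within the same space. Our constants were chosen for ease of proof and have not been tuned by experiment. Likewise, Step~1 was designed to cover every pattern and is not meant to estimate $\theta$ efficiently. Finally, Lemma~\ref{lem:spread} uses the graph structure of two factors, so three or more factors would need a different argument.

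\appendix
\section{Supplement: Proofs}

The letter $K$ denotes a constant that may change from line to line.

\subsection{Proof of Lemma~\ref{lem:spread}}\label{pf:spread}

We use level sets, in the manner of the De Giorgi--Stampacchia estimates for elliptic equations. Write $u=u^*$ and $U=\|u\|_\infty$. After scaling and a change of sign, we may suppose that $\|\bsx\|_\infty=1$ and $U=\max_vu_v\ge4$. Let $m(z)=\#\{v:u_v>z\}$.

Fix $0<z<U$ and sum the equations $\Lambda u=G^\tran(\bsx-Gu)$ over the set $\{v:u_v>z\}$. The left side is at least $\lambda_0zm(z)$. On the right, only edges with exactly one end in the set contribute, and such an edge $ij$ contributes at most $1-|u_i-u_j|$. This can be positive only if the values of $u$ at its ends lie in $(z-1,z]$ and $(z,z+1]$. Two levels share at most one edge, so
\[
\lambda_0z\,m(z)\le\bigl(m(z-1)-m(z)\bigr)\bigl(m(z)-m(z+1)\bigr).
\]
Put $s=\sqrt{m(z)}>0$, $\alpha=\sqrt{m(z-1)}-s$ and $\alpha'=s-\sqrt{m(z+1)}$. The first factor on the right is $2\alpha s+\alpha^2$, and the second is at most $\min(2\alpha's,s^2)$. Hence $\lambda_0z\le4\alpha\alpha'+\alpha^2\le2(\alpha+\alpha')^2$, that is,
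\[
\sqrt{m(z-1)}-\sqrt{m(z+1)}\ge\sqrt{\lambda_0z/2}.
\]
Integrate over $U/2<z<U$. The left side telescopes to at most $2\sqrt{m(U/2-1)}\le2\sqrt{m(U/4)}$. The right side gives at least $\lambda_0^{1/2}U^{3/2}/4$. Thus $m(U/4)\ge\lambda_0U^3/64$, and \eqref{eq:ridge} gives
\[
Q\ge\lambda_0(U/4)^2m(U/4)\ge\lambda_0^2(U/4)^5 .
\]
This proves the first claim. For the second, use $G^\tran w^*=\Lambda u^*$, $\|w^*\|_\infty\le\|\bsx\|_\infty+2\|u^*\|_\infty$, and the Cauchy--Schwarz bound $\bsx_o^2\le\Omega_{oo}Q\le3Q/\lambda_0$. \qed

\subsection{Proof of Theorem~\ref{thm:gls}}\label{pf:gls}

\paragraph{Part (a).}
Scale $c$ so that $c^\tran\Sigma c=1$, and put $\bsx=X\Sigma c$ and $w=V^{-1}\bsx$. Then $c^\tran(\bgls-\beta)=w^\tran\eta$ has variance $\bsx^\tran V^{-1}\bsx=1$, and $\|\bsx\|_\infty\le h^{1/2}$. Lemma~\ref{lem:spread} gives $\|w\|_*\le Kh^{3/10}$. The variable $w^\tran\eta$ is a sum of independent terms whose third absolute moments total at most $K\|w\|_*$. The Berry--Esseen theorem bounds its Kolmogorov distance from $\dnorm(0,1)$ by a constant times that total.

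\paragraph{Part (b).}
Let $p=1$ and $\theta=(1,1,1)$, with $a_i$ a centered standard exponential and $b_j$, $e_{ij}$ Gaussian. Take $L$ layers of $L^2$ levels each. Odd layers consist of rows and even layers of columns, and every pair from adjacent layers is observed. On layer $\ell$, let $u$ equal $u_{(\ell)}=\ell^2/(2L)-c_L$, where $c_L$ makes $\sum_\ell u_{(\ell)}=0$. Then $\|u\|_\infty\le L/2$ and $\|Gu\|_\infty\le1$.

On edges between layers $\ell$ and $\ell+1$, let $w$ equal $(-1)^\ell L^{-2}\sum_{\ell'>\ell}u_{(\ell')}$. Then $G^\tran w=u$ and $\|w\|_\infty\le1/2$. Take the predictor to be $\bsx=Vw=w+Gu$. We have $\|\bsx\|_\infty\le3/2$ and $Q=\|w\|^2+\|u\|^2\asymp L^5$, so $h=O(L^{-5})$.

The standardized error is $S=w^\tran\eta/\sqrt Q$, in which $a_i$ has coefficient $u_i/\sqrt Q$. Since $\int_0^1(s^2-1/3)^3\,\mathrm{d}s=16/945>0$, the sum over rows satisfies $\sum_iu_i^3\asymp L^6$. So $S$ has third cumulant $\kappa_3=2Q^{-3/2}\sum_iu_i^3\asymp L^{-3/2}$, while $Q^{-2}\sum_iu_i^4=O(L^{-3})$. Expanding the logarithm of the characteristic function gives
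\[
\e\sin(tS)=-\kappa_3t^3e^{-t^2/2}/6+O(L^{-3})
\]
uniformly for $0\le t\le1$. Let $\psi\ge0$ be a nonzero smooth function with compact support in $(0,1)$, and let $g(s)=\int\sin(ts)\psi(t)\,\mathrm{d}t$. This is an odd Schwartz function, so its Gaussian mean is zero and $|\e g(S)|\le\Delta\int|g'|$. Because $|\e g(S)|\asymp L^{-3/2}$ and $h^{3/10}=O(L^{-3/2})$, part (b) follows.

\paragraph{Part (c).}
Sufficiency follows from (a) and the Cram\'er--Wold device. For necessity, suppose that the Gaussian limit holds while $h$ stays away from zero along a subsequence. Let $o=ij$ attain the maximum in \eqref{eq:h}, and define $w$ as in (a) with $c=x_{ij}/\sqrt h$. Then $w^\tran\eta\ind\dnorm(0,1)$, and
\[
\sqrt h=(Vw)_o\le(\ssa+\ssb+\sse)\|w\|_* .
\]
So some $a_i$, $b_j$ or $e_{ij}$ has a coefficient in $w^\tran\eta$ that stays away from zero. That coefficient is also bounded, because the variance is one. Along a further subsequence the variable has a fixed type, its coefficient converges, and the independent remainder converges in distribution. This writes $\dnorm(0,1)$ as a convolution with a non-Gaussian factor, contrary to Cram\'er's decomposition theorem. \qed

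\subsection{Proof of Theorem~\ref{thm:solver}}\label{pf:solver}

Consider one epoch, and let $\e_t$ denote expectation given everything drawn before $o_t$. Put
\[
d_t=u_t-u^*,\quad\bar d=\bar u-u^*,\quad f=w^*-w_0,\quad\rho_t=f-Gd_t,\quad H=G^\tran G+\Lambda,
\]
so that $r_t=(\rho_t)_{o_t}$. Define
\[
\ce=\|f\|^2+\|d_0\|_\Lambda^2\quad\text{and}\quad A=\frac1T\sum_{t<T}\|d_t\|_H^2 .
\]
In the first epoch $\ce=Q=\|w^*\|_\Omega^2$, by \eqref{eq:ridge}. The next epoch has $(d_0,f)$ equal to $(\bar d,G\bar d)$, so its value of $\ce$ is $\ce'=\|\bar d\|_H^2\le A$.

By \eqref{eq:ridge}, the increment $y_t=d_{t+1}-d_t$ is
\begin{equation}\label{eq:y}
y_t=\gamma\Bigl\{-g_{o_t}g_{o_t}^\tran d_t+\Bigl(f_{o_t}g_{o_t}-\frac{G^\tran f}N\Bigr)-\frac{\Lambda d_t}N\Bigr\}.
\end{equation}
The middle term is centered, so $\e_ty_t=-\gamma Hd_t/N$. From $\|g_o\|^2=2$ and $\Lambda\preceq NI_n$ we get $\e_t\|y_t\|^2\le6\gamma^2(\|d_t\|_H^2+\|f\|^2)/N$. Therefore
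\begin{equation}\label{eq:drift}
\e_t\|d_{t+1}\|^2\le\|d_t\|^2+\frac\gamma N\Bigl(\frac12\|f\|^2-\|d_t\|_H^2\Bigr).
\end{equation}
Sum over $t$, divide by $\tau$, and use $\tau\lambda_0\ge2$. The result is
\begin{equation}\label{eq:A}
\frac{\|d_T\|^2}\tau+A\le\frac\ce2+\mu_1,\quad\text{where}\quad
\mu_1=\frac1\tau\sum_{t<T}\bigl(\|d_{t+1}\|^2-\e_t\|d_{t+1}\|^2\bigr).
\end{equation}

Next consider the martingale $M_t=\sum_{s<t}(r_s1_{o_s}-\rho_s/N)$. Equations \eqref{eq:ridge}, \eqref{eq:out} and \eqref{eq:totals} give
\begin{equation}\label{eq:werr}
w-w^*=-G\bar d+\frac NTM_T\quad\text{and}\quad
G^\tran(w-w^*)=\Lambda\bar d+\frac{d_T-d_0}\tau .
\end{equation}
We have $\e_t\|M_{t+1}\|^2\le\|M_t\|^2+\|\rho_t\|^2/N$ and $\|\rho_t\|^2\le2\ce+2\|d_t\|_H^2$. Since $T\ge64N$,
\[
\frac{N^2}{T^2}\|M_T\|^2\le\frac{\ce+A}{32}+\mu_2,\quad\text{where}\quad
\mu_2=\frac{N^2}{T^2}\sum_{t<T}\bigl(\|M_{t+1}\|^2-\e_t\|M_{t+1}\|^2\bigr).
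\]
Substitute \eqref{eq:werr} into $\|w-w^*\|_\Omega^2=\|w-w^*\|^2+\|G^\tran(w-w^*)\|_{\Lambda^{-1}}^2$. Using $\tau\lambda_0\ge2$ again and then \eqref{eq:A},
\begin{align}
\|w-w^*\|_\Omega^2
&\le2\|\bar d\|_H^2+\frac{2N^2}{T^2}\|M_T\|^2+\frac{2\|d_T\|^2+2\|d_0\|^2}{\tau}\notag\\
&\le2A+\frac{\ce+A}{16}+2\mu_2+\frac{2\|d_T\|^2}\tau+\ce
\ \le\ 3\ce+3\mu_1+2\mu_2 .\label{eq:final}
\end{align}
Both $\mu_1$ and $\mu_2$ have mean zero. By \eqref{eq:A}, epoch $k$ has $\e\,\ce\le2^{1-k}Q$. Now \eqref{eq:final} proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:fixedk}}\label{pf:fixedk}

Keep the notation of Section~\ref{pf:solver}. Here $\tau$ and $T/N$ are bounded. Condition on the start of an epoch, so that $\e$ means $\e_0$, and set
\[
\zeta=\|d_0\|_4^4+\|f\|_4^4+\|f\|_4^2\,\ce .
\]
We bound several fourth moments by $K\zeta$, using the scalar inequality
\begin{equation}\label{eq:quartic}
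(s+y)^4\le s^4+4s^3y+8s^2y^2+3y^4 .
\end{equation}

\paragraph{The iterates.}
Write $d$ and $y$ for $d_t$ and $y_t$, and let
\[
D_t=\sum_{ij}(d_i-d_j)^2(d_i^2+d_j^2),\qquad
F_t=\sum_{ij}f_{ij}^2(d_i^2+d_j^2),\qquad
L_t=\sum_v\Lambda_{vv}d_v^4 .
\]
Note that $\|Gd\|_4^4\le2D_t$ and $\sum_{ij}(d_i^3-d_j^3)(d_i-d_j)\ge D_t/2$. Bounding the three terms of \eqref{eq:y} separately in the last two lines below, we find
\begin{align*}
\e_t\sum_vd_v^3y_v&\le-\frac\gamma N(D_t/2+L_t),\\
\e_t\sum_vd_v^2y_v^2&\le\frac{3\gamma^2}N(D_t+F_t+L_t),\quad\text{and}\\
\e_t\sum_vy_v^4&\le\frac{27\gamma^4}N\bigl(4D_t+32\|f\|_4^4+L_t\bigr).
\end{align*}
Because no pair is observed twice, $\sum_{ij}d_i^2d_j^2\le\|d\|^4/4$. Writing $d_i^2+d_j^2=(d_i-d_j)^2+2d_id_j$ and applying Cauchy--Schwarz gives
\[
F_t\le\tfrac12\|f\|_4^4+D_t+\|f\|_4^2\|d\|^2 .
\]
With $\gamma=1/32$, inequality \eqref{eq:quartic} now yields
\[
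\e_t\|d_{t+1}\|_4^4\le\|d_t\|_4^4+\frac\gamma N\Bigl(-\frac{D_t}3+\|f\|_4^4+\|f\|_4^2\|d_t\|^2\Bigr).
\]
By \eqref{eq:drift}, $\e\|d_t\|^2\le K\ce$ for $t\le T$. Summing over $t$, and recalling that $\rho_t=f-Gd_t$, we obtain
\begin{equation}\label{eq:l4}
\max_{t\le T}\e\|d_t\|_4^4+\frac1N\sum_{t<T}\e\bigl(\|Gd_t\|_4^4+\|\rho_t\|_4^4\bigr)\le K\zeta .
\end{equation}

\paragraph{The weights.}
Coordinate $o$ of $M_{t+1}-M_t$ has conditional mean zero. Its conditional second and fourth moments are at most $(\rho_t)_o^2/N$ and $16(\rho_t)_o^4/N$. By \eqref{eq:quartic},
\[
\e_t\|M_{t+1}\|_4^4\le(1+4/N)\|M_t\|_4^4+52\|\rho_t\|_4^4/N .
\]
Since $(1+4/N)^T$ is bounded, \eqref{eq:l4} gives $\max_{t\le T}\e\|M_t\|_4^4\le K\zeta$. Convexity and \eqref{eq:werr} then give
\begin{equation}\label{eq:l4w}
\e\bigl(\|\bar d\|_4^4+\|G\bar d\|_4^4+\|w-w^*\|_4^4+\|G^\tran(w-w^*)\|_4^4\bigr)\le K\zeta .
\end{equation}

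\paragraph{The terms $\mu_1$ and $\mu_2$.}
We have $\|d_{t+1}\|^2-\|d_t\|^2=2d_t^\tran y_t+\|y_t\|^2$. Given the past, the random part of $d_t^\tran y_t$ is $\gamma r_t(Gd_t)_{o_t}$, whose second moment is at most $(\|\rho_t\|_4^4+\|Gd_t\|_4^4)/N$. By \eqref{eq:y} and $\|d_t\|^4\le2N\|d_t\|_4^4$,
\[
\e_t\|y_t\|^4\le K\bigl(\|Gd_t\|_4^4+\|f\|_4^4+\|d_t\|_4^4\bigr)/N .
\]
The same expansion bounds the conditional variance of $\|M_{t+1}\|^2$ by $K(\|M_t\|_4^4+\|\rho_t\|_4^4)/N$. Martingale differences are orthogonal, and so
\begin{equation}\label{eq:mu}
\e\mu_1^2+\e\mu_2^2\le K\zeta .
\end{equation}

\paragraph{Induction over epochs.}
In the first epoch $\ce=1$, $d_0=-u^*$ and $f=w^*$. Lemma~\ref{lem:spread} gives $\|w^*\|_*\to0$ and $\|u^*\|_\infty\to0$. Then $\zeta\to0$, because $\|\cdot\|_4^4\le\|\cdot\|_\infty^2\|\cdot\|^2$.

Suppose that an epoch has $\ce=O_p(1)$ and $\zeta=o_p(1)$. By \eqref{eq:A} and \eqref{eq:mu}, the next has $\ce'\le\ce/2+o_p(1)$. By \eqref{eq:l4w}, it also has $\zeta=o_p(1)$. So epoch $k$ has $\ce\le2^{1-k}+o_p(1)$ and $\zeta=o_p(1)$. The first claim now follows from \eqref{eq:l4w}, and the second from \eqref{eq:final} and \eqref{eq:mu}. \qed

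\subsection{Proof of Theorem~\ref{thm:vc}}\label{pf:vc}

Pass to a subsequence on which each $m_l$ is either constant or tends to infinity. Call family $l$ \emph{large} in the second case, and let
\[
\mathcal S=\{\vt\in\real^3:\phi_l(\vt)=0\text{ for every large }l\}.
\]
The regression in Step~1 removes $\beta$ and the common error term. It also removes from the sum of squares of the IID terms a nonnegative quantity of mean at most $(p+1)\phi_l(\theta)$. Since fourth moments are finite, $s_l^2=\phi_l(\theta)+O_p(m_l^{-1/2})$.

\paragraph{Properties (i) and (ii).}
Write $J=J_0+J_1$, where $J_1\ge0$ collects the terms of the large families. The function $J_0$ is strongly convex on bounded subsets of $(0,\infty)^3$, uniformly in the data. It tends to infinity at the boundary and at infinity. Let $\tc$ be its minimizer on $(\theta+\mathcal S)\cap(0,\infty)^3$. Only families of constant size enter $J_0$, which proves (ii). Also $J_0(\tc)\le J_0(\theta)=O_p(1)$, and so $\log\tc=O_p(1)$.

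On compact sets, $J_0$ has Lipschitz constant $O_p(1)$. At the search point nearest to $\tc$, each term of $J_1$ is $O_p(m_l^{1/4}(m_l^{-1}+q^{-2}))=o_p(1)$, because $m_l\le N\le q^6$. Hence
\[
J_0(\hat\theta)+J_1(\hat\theta)\le J_0(\tc)+o_p(1).
\]
It follows that $\log\hat\theta=O_p(1)$ and that $\phi_l(\hat\theta-\theta)\inp0$ for every large $l$. The orthogonal projection $\theta'$ of $\hat\theta$ onto $\theta+\mathcal S$ therefore satisfies $\theta'-\hat\theta\inp0$ and $J_0(\theta')\le J_0(\tc)+o_p(1)$. Strong convexity gives $\theta'-\tc\inp0$, which proves (i).

\paragraph{Property (iii).}
We claim that for $\vt\in\mathcal S$, the matrix $V(\vt)$ is a sum of boundedly many terms $\alpha zz'^\tran$, where $|\alpha|\le2\|\vt\|$ and $z,z'$ are columns of $(I_N,Z_A,Z_B)$. Such columns have $|z^\tran w|\le\|w\|_*$, so (iii) follows on taking $\vt=\tc-\theta$.

Let $R_2$ and $C_2$ count the rows and the columns with at least two observations. Every edge of the multigraph meets its maximal matching, so $R_2\le2m_4m_5m_6$. Similarly $C_2\le2m_7m_8m_9$. Up to exchanging rows and columns, the following cases are exhaustive.

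\begin{enumerate}
\item \emph{None of families 4--9 is large.} Then $R_2$ and $C_2$ are bounded. Remove from $V(\vt)$ the rank one terms of those rows and columns. What remains is diagonal. At most $R_2C_2$ entries have the form $\vt_E$, at most $C_2m_2$ have the form $\phi_2(\vt)$, and at most $R_2m_3$ have the form $\phi_3(\vt)$. The other entries belong to isolated edges. They equal $\phi_1(\vt)$, and there are at most $m_1$ of them. For $l=1,2,3$, either $m_l$ is bounded or $\phi_l(\vt)=0$, so the claim holds.

\item \emph{Family 4 is large.} Then family 1 is large, since $m_1\ge m_4/2$. Thus $\vt_A=0$ and $V(\vt)=\vt_E(I_N-Z_BZ_B^\tran)$. If $\vt_E\ne0$, then none of families 2, 7, 8 and 9 is large, because their $\phi_l(\vt)$ are nonzero. In that case $V(\vt)$ has at most $C_2m_2^2=O(1)$ nonzero entries.

\item \emph{Family 5 is large.} Then families 1 and 2 are large, since $m_1\ge m_5/2$ and $m_2\ge m_5$. The three equations force $\vt=0$.

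\item \emph{Family 6 is large.} Then family 2 is large, since $m_2\ge m_6$. Thus $V(\vt)=\vt_BZ_BZ_B^\tran$, which has $C$ terms. If $\vt_B\ne0$, then neither family 1 nor family 3 is large. Every column is matched or meets a matched row, so $C\le m_1(1+m_3)=O(1)$.
\end{enumerate}

\paragraph{Consistency.}
Suppose that $\mathcal S$ contains some $\vt\ne0$, scaled so that $|\vt|\le\theta/2$ coordinatewise. The eigenvalues of $V^{-1}V(\theta+\vt)$ lie in $[1/2,3/2]$. By the claim, only boundedly many differ from one. The Gaussian laws with parameters $\theta$ and $\theta+\vt$ then have bounded Kullback--Leibler divergence, and no estimator is consistent under both. So if a consistent estimator exists, then $\mathcal S=\{0\}$ and $\tc=\theta$ along every subsequence considered. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

The weights are linear in $X$, and the assertions are unchanged when $X$ is replaced by $X\Sigma^{1/2}$. We may therefore assume that $\Sigma=I_p$, so that $\max_{ij}\|x_{ij}\|^2=h\to0$. It is enough to argue along a subsequence on which (i)--(iii) of Theorem~\ref{thm:vc} hold. Let $\mathcal F$ be generated by the variables in (ii). Part (a) follows from \eqref{eq:cost} and (i). By (i), we may also restrict $\hat\theta$, $\tc$ and $\tilde\lambda$ to compact sets of positive vectors, at the price of an arbitrarily small probability. The cap in Step~2 is then inactive for large $N$.

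By Lemma~\ref{lem:spread}, the columns of $V^{-1}X$ and $V(\tc)^{-1}X$ have $\|\cdot\|_*=o_p(1)$. Property (iii) gives
\[
X^\tran V(\tc)^{-1}X-I_p=-X^\tran V(\tc)^{-1}\bigl(V(\tc)-V\bigr)V^{-1}X\inp0 .
\]
Consequently
\begin{equation}\label{eq:info}
X^\tran V(\vt)^{-1}X\inp I_p\quad\text{for any random $\vt$ with }\vt-\tc\inp0 .
\end{equation}

\paragraph{Part (b).}
The shift $\xi$ is uniform and independent of $(\hat\theta,\tc)$, and the mesh is fixed. Thus $\lambda(\hat\theta)$ and $\lambda(\tc)$ round to the same point with probability tending to one. We may suppose that $\tilde\lambda$ is the rounding of $\lambda(\tc)$. Then $W$ is measurable with respect to the $\sigma$-field $\mathcal G$ generated by $\mathcal F$ and the algorithm's random numbers.

Let $\Omega=\Omega_{\tilde\lambda}$, $P=X^\tran\Omega^{-1}X$, $B=W^\tran X$ and $M=W^\tran\Omega W$. Both $P$ and $P^{-1}$ are $O_p(1)$. Theorem~\ref{thm:fixedk} holds for every sequence of $\lambda$ in a compact set, and hence uniformly there. Apply it, given $\mathcal F$ and $\xi$, to each column of $X(P^{-1/2})^\tran$. We find that the columns of $W$ have $\|\cdot\|_*=o_p(1)$. Summing the $p$ error bounds and using $6p2^{-k}\le\delta^4$, we also find that, with probability tending to one,
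\[
M-B-B^\tran+P=(W-\Omega^{-1}X)^\tran\Omega(W-\Omega^{-1}X)\preceq2\delta^4P .
\]
As $2\delta^4\le1/8$, the matrices $B$ and $M$ and their inverses are $O_p(1)$. Expanding $(B-M)^\tran M^{-1}(B-M)\succeq0$ gives $B^\tran M^{-1}B\succeq B+B^\tran-M$, and so
\begin{equation}\label{eq:eff}
B^{-1}M(B^{-1})^\tran\preceq(1-2\delta^4)^{-1}P^{-1}.
\end{equation}
By \eqref{eq:sketch}, (i) and (iii), in that order,
\begin{equation}\label{eq:meat}
\hat M=W^\tran V(\hat\theta)W+o_p(1)=W^\tran V(\tc)W+o_p(1)=W^\tran VW+o_p(1).
\end{equation}
Rounding up ensures that $\sseh\Omega\preceq V(\hat\theta)\preceq e^{\delta/4}\sseh\Omega$. Combining this with \eqref{eq:eff}, \eqref{eq:meat} and \eqref{eq:info},
\[
\hat\Sigma\preceq\frac{e^{\delta/4}}{1-2\delta^4}\bigl(X^\tran V(\hat\theta)^{-1}X\bigr)^{-1}+o_p(1)
=\frac{e^{\delta/4}}{1-2\delta^4}I_p+o_p(1).
\]
For $\delta\le1/2$ the constant is at most $(1-\delta/4)^{-2}<1+\delta$. This proves the efficiency bound.

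Now let $\Sigma_W=B^{-1}W^\tran VW(B^{-1})^\tran$. It is $\mathcal G$-measurable and $O_p(1)$, and $\Sigma_W\succeq I_p$ by the Gauss--Markov inequality. By \eqref{eq:meat}, $\hat\Sigma-\Sigma_W\inp0$. Take any $\mathcal G$-measurable $c$ with $c^\tran\Sigma_Wc=1$. Then $c^\tran(\hat\beta-\beta)=w^\tran\eta$ for $w=W(B^{-1})^\tran c$, with $w^\tran Vw=1$ and $\|w\|_*\inp0$. The boundedly many variables that generate $\mathcal F$ contribute $o_p(1)$ to $w^\tran\eta$. Given $\mathcal G$, the other terms are independent and centered, with total variance $1-o_p(1)$ and total third absolute moment at most $K\|w\|_*$. The Berry--Esseen theorem, applied conditionally, gives $w^\tran\eta\ind\dnorm(0,1)$. Both Gaussian limits in (b) follow from Slutsky's theorem and the Cram\'er--Wold device.

\paragraph{Part (c).}
First we show that the numerical error is negligible. Let $W_\lambda$ be the result of Step~3 run with $\lambda$, and let $E_\lambda=W_\lambda-\Omega_\lambda^{-1}X$. For nonrandom $\lambda$ this matrix is independent of $\eta$, and Theorem~\ref{thm:solver} gives
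\[
\e\|E_\lambda^\tran\eta\|^2=\e\,\mathrm{tr}(E_\lambda^\tran VE_\lambda)=O(\delta^4)
\]
uniformly on compact sets. Given $\xi$, a compact set contains $O(\delta^{-2})$ grid points. Summing over them shows that $E_{\tilde\lambda}^\tran\eta\inp0$ and $E_{\tilde\lambda}^\tran VE_{\tilde\lambda}\inp0$.

Put $\tilde\theta=\sseh(1/\tilde\lambda_A,1/\tilde\lambda_B,1)$ and $S(\vt)=X^\tran V(\vt)^{-1}\eta$. Then $\tilde\theta-\tc\inp0$ and $W=\sseh V(\tilde\theta)^{-1}X+E_{\tilde\lambda}$. With \eqref{eq:info} and \eqref{eq:sketch}, this gives
\begin{equation}\label{eq:three}
W^\tran X/\sseh\inp I_p,\qquad\hat M/\hat\sigma_E^4\inp I_p,\qquad W^\tran\eta/\sseh-S(\tilde\theta)\inp0 .
\end{equation}
In particular $\hat\Sigma\inp I_p$. Since $S(\theta)=\bgls-\beta$, it remains to compare $S(\tilde\theta)$ with $S(\theta)$.

Fix a compact box in $(0,\infty)^3$. A partial derivative of $S$ of order $r\le3$ is a sum of $r!$ terms
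\[
\pm X^\tran V(\vt)^{-1}V_1V(\vt)^{-1}\cdots V_rV(\vt)^{-1}\eta,\qquad
V_1,\dots,V_r\in\{Z_AZ_A^\tran,Z_BZ_B^\tran,I_N\}.
\]
With symmetric square roots, the matrices $V(\vt)^{-1/2}X$, $V(\vt)^{-1/2}V_sV(\vt)^{-1/2}$ and $\mathrm{Var}(V(\vt)^{-1/2}\eta)$ have operator norms bounded uniformly over the box and the designs. So each term has a bounded second moment. In three dimensions, Sobolev's inequality bounds the $C^1$ norm on a box by a constant times the sum of the $L^2$ norms of the derivatives of order at most three. Hence $S$ has Lipschitz constant $O_p(1)$ on the box, and $S(\tilde\theta)-S(\tc)\inp0$.

Finally, $S(\tc)-S(\theta)=D^\tran\eta$ for $D=V(\tc)^{-1}X-V^{-1}X$. This matrix is $\mathcal F$-measurable, and its columns have $\|\cdot\|_*=o_p(1)$. By (iii),
\[
D^\tran VD=-D^\tran\bigl(V(\tc)-V\bigr)V(\tc)^{-1}X\inp0 .
\]
The variables that generate $\mathcal F$ contribute $o_p(1)$ to $D^\tran\eta$. Given $\mathcal F$, the rest has mean zero and variance at most $D^\tran VD$. Thus $D^\tran\eta\inp0$, and \eqref{eq:three} gives $\hat\beta-\bgls\inp0$. The Gaussian limits follow from Theorem~\ref{thm:gls}(a). \qed

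\end{document}
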